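# Zhu's width theorem by volume comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu proved that a non-spherical open three-dimensional band with sectional curvature at least 1 has width at most $\pi/2$, and he classified the extremal bands. We prove the inequality and the classification together, under the original hypotheses, using two distance functions and the Gauss–Bonnet theorem. The proof uses no geometric measure theory and solves no boundary value problem.

## 1. Introduction

Throughout, $(M,g)$ is a connected orientable Riemannian 3-manifold without boundary. It is not assumed complete. If $\phi$ is a smooth proper map from $M$ onto an open interval, its regular level sets represent a single class in $H_2(M;\mathbb Z)$, the *fibre class*.

A class is *spherical* if it is represented by a cycle whose components are spheres. We use only that a sum of classes of embedded spheres is spherical. (Such spheres can be made disjoint by surgery along innermost discs.)

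For a lattice $\Gamma\subset\mathbb R^2$, let
$$N_\Gamma=(0,\tfrac\pi2)\times\mathbb R^2/\Gamma,\qquad g=dt^2+\sin^2t\,dx^2+\cos^2t\,dy^2 .$$
This metric has constant curvature 1.

**Theorem** (Zhu [9, Theorem 1.4]). *Suppose $\sigma=\inf\sec(g)>0$. Let $\phi:M\to(-1,1)$ be smooth, proper and surjective, with non-spherical fibre class. Then*
$$\operatorname{Lip}\phi\ \ge\ \frac4\pi\sqrt\sigma .$$
*Equality holds if and only if, after rescaling to $\sigma=1$, $M$ is isometric to some $N_\Gamma$ and $\phi=\pm\frac4\pi(t-\frac\pi4)$.*

In the arXiv text of [9] the factor $\sqrt\sigma$ is printed on the other side. The form above is the scale-invariant one, and it is what is proved there. The theorem implies Gromov's conjecture [4, Conjecture E] that $T^2\times[-1,1]$ with $\sec\ge1$ has width at most $\pi/2$.

### Previous proofs

Zhu's proof uses the existence and regularity of $\mu$-bubbles. For the equality case it also needs a sequence of perturbed functionals, curvature estimates and compactness for stable surfaces, a foliation by surfaces of prescribed mean curvature, a second minimization, and a continuation argument.

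Hirsch, Kazaras, Khuri and Zhang [6, Main Theorem C] solve a nonlinear elliptic equation on an exhaustion and pass to a limit. They allow weaker curvature bounds, but assume that $H_2(M)$ has no nonzero spherical class at all.

Ge [1] gave a short convexity proof of the width inequality for bands immersed in the round sphere or embedded in a closed manifold with $\sec\ge1$. It does not cover the equality case for open manifolds.

Zhu also states a variant for $\operatorname{Ric}\ge2$ [9, Theorem 5.1], which we do not treat. Under that hypothesis the inequality survives but the classification above does not: $dt^2+\sin 2t\,(dx^2+dy^2)$ is another extremal metric [6].

### What is new

The theorem is Zhu's, and the new contribution is the proof. We construct two distance functions $r,s$ with values in $(0,\frac\pi2)$, without critical points, and with $r+s\ge\frac\pi2$. On a smooth level surface $\{r=t\}$ the principal curvatures are at most $\cot t$, so
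$$(\cot t-\kappa_1)(\cot t-\kappa_2)\ge0 .$$
For surfaces of positive genus, Gauss–Bonnet turns this into the statement that
$$\operatorname{area}\{r=t\}/\sin 2t\quad\text{is nonincreasing.}$$
Hence the mean value of $r$ is at most $\frac\pi4$. The same holds for $s$, so $r+s\equiv\frac\pi2$, and the metric can be read off. Beyond textbook Riemannian geometry, the proof needs only mollification, basic properties of semiconcave functions, and the smoothness of Laplace eigenfunctions.

Several ingredients are borrowed. Dual sets at distance $\pi/2$ come from Gromoll–Grove [3], critical point theory from Grove–Shiohama [5], and the smoothing from Greene–Wu [2]. Petrunin [7] applied the Gauss equation and Gauss–Bonnet to level sets of smoothed distance functions. Comparing volumes from two sides follows Shiohama's proof of Cheng's maximal diameter theorem [8]. Step 4 adapts an argument of Neves for smooth parallel surfaces [9, §4] and ends with the same Codazzi computation as [9]. No result of [1], [6] or [9] is used.

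## 2. Proof

The manifold $N_\Gamma$ with the stated $\phi$ attains equality. Its fibre class is non-spherical because it is nonzero and $\pi_2(N_\Gamma)=0$. After rescaling and putting $f=\frac\pi4\phi$, it therefore suffices to prove the following.

**Proposition.** *Suppose $\sec\ge1$. Let $f:M\to(-\frac\pi4,\frac\pi4)$ be smooth, proper, surjective and 1-Lipschitz, with non-spherical fibre class. Then $M$ is isometric to some $N_\Gamma$, and $f=\pm(t-\frac\pi4)$.*

In particular $\operatorname{Lip}f<1$ is impossible, which gives the inequality.

### Step 1. Two distance functions

Let $\overline M$ be the metric completion of $M$. It is a length space. The function $f$ extends to it, and $M=\{|f|<\frac\pi4\}$ by properness.

Let $U\subset M$ be the open $\frac\pi4$-neighbourhood of $f^{-1}(0)$. For every small $\delta>0$, the set $U$ lies within distance $\delta$ of the compact set $\{|f|\le\frac\pi4-\delta\}$. So $U$ is totally bounded, and its closure $\overline U\subset\overline M$ is compact. The complement of $U$ is the union of the closed sets
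$$A_0=\{f<0\}\setminus U,\qquad B_0=\{f>0\}\setminus U .$$
Consequently,
$$\text{a closed subset of $\overline M$ missing $A_0\cup B_0$ is a compact subset of $M$.}\tag{1}$$
Since $f$ is surjective, (1) applied to $\{f\le0\}$ and $\{f\ge0\}$ shows that $A_0$ and $B_0$ are nonempty. Every path between them crosses $f^{-1}(0)$, so $d(A_0,B_0)\ge\frac\pi2$.

Enlarge these sets in turn:
$$B=\{d(\cdot,A_0)\ge\tfrac\pi2\}\supset B_0,\qquad A=\{d(\cdot,B)\ge\tfrac\pi2\}\supset A_0 .$$
Then $d(A,B)\ge\frac\pi2$. Since $A\supset A_0$, we also have $B=\{d(\cdot,A)\ge\frac\pi2\}$. Put
$$r=d(\cdot,A),\qquad s=d(\cdot,B),\qquad W=\overline M\setminus(A\cup B)\subset U .$$
Then
$$r+s\ge\tfrac\pi2,\qquad W=\{0<r<\tfrac\pi2\}=\{0<s<\tfrac\pi2\}.\tag{2}$$
By (1), both $r$ and $s$ are proper maps $W\to(0,\frac\pi2)$. From now on their roles are symmetric, and what we prove for $r$ also holds for $s$.

A path of length less than $\frac\pi2$ from $p\in W$ to $A$ stays in $W$ until it first reaches $A$. Arzelà–Ascoli in $\overline U$ therefore gives a shortest path from $p$ to $A$. Apart from its endpoint, this path is a geodesic in $W$.

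Let $D(p)$ be the set of initial unit vectors of these shortest paths. Limits of shortest paths are shortest, so $\bigcup_pD(p)$ is closed in $TW$. Where $r$ is differentiable, $D(p)=\{-\nabla r\}$. In particular $|\nabla r|=1$ almost everywhere in $W$.

### Step 2. The level surfaces

**Hessian comparison.** On $W$ we have, in the support sense,
$$\operatorname{Hess}r\le(\cot r)\,g,\qquad \operatorname{Hess}\cos r\ge-(\cos r)\,g.\tag{3}$$
The usual proof does not need completeness. Let $\xi\in D(p)$, $0<\ell<r(p)$ and $q=\exp_p(\ell\xi)$. The geodesic minimizes beyond $q$, so $p$ and $q$ are not conjugate along it. The corresponding local inverse of $\exp_q$ defines a smooth function $b=r(q)+|\exp_q^{-1}(\cdot)|\ge r$ near $p$. At $p$,
$$b=r,\qquad \nabla b=-\xi,\qquad \operatorname{Hess}b\le(\cot\ell)\,(g-db^2).$$
Letting $\ell\uparrow r(p)$ gives (3).

**Lemma 1.** *There is a smooth vector field $X$ on $W$ such that $\langle X,\xi\rangle\le-1$ for all $p\in W$ and $\xi\in D(p)$.*

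*Proof.* Let $\gamma:[0,L]\to\overline M$ be a unit-speed shortest path from $p$ to $B$, so $L=s(p)<\frac\pi2$. The function $u=\cos r\circ\gamma$ satisfies $u''+u\ge0$ by (3), and $u(L)=0$. Hence
$$u(\tau)\le u(0)\,\frac{\sin(L-\tau)}{\sin L}.$$
For $\xi\in D(p)$ and $b$ as above, $\cos b\circ\gamma\le u$ near $0$, with equality at $0$. Comparing derivatives at $0$ gives
$$\langle\gamma'(0),\xi\rangle\le-\cot r(p)\cot s(p)<0 .$$
Since $\bigcup_pD(p)$ is closed, a smooth extension of a large multiple of $\gamma'(0)$ has the required property near $p$. Patch these fields by a partition of unity. ∎

Thus $Xr\ge1$ almost everywhere. The support functions $b$ show that $r$ increases at rate at least 1 along every flow line of $X$. By properness, $r$ runs through all of $(0,\frac\pi2)$ on each maximal flow line.

**Smoothing.** Take a smooth radial probability density $\psi$ supported in the unit ball of $\mathbb R^3$, and set
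$$r_\varepsilon(p)=\int_{T_pM}r(\exp_p\varepsilon v)\,\psi(v)\,dv .$$
On any compact subset of $W$, this function is smooth for small $\varepsilon$, and the following hold as $\varepsilon\to0$.

* **(a)** $r_\varepsilon\to r$ uniformly, and the first derivatives converge in $L^2$. Where $r$ is $C^{1,1}$, the first derivatives converge uniformly and the second derivatives converge in $L^2$.
* **(b)** Uniformly, $|\nabla r_\varepsilon|\le1+o(1)$, $\;Xr_\varepsilon\ge1-o(1)$, and $\operatorname{Hess}r_\varepsilon\le(\cot r_\varepsilon+o(1))\,g$.

To see this, take a local orthonormal frame $(e_i)$. Then $r_\varepsilon$ is an average of the functions $r\circ F$, where $F(p)=\exp_p(\varepsilon\sum v_ie_i(p))$. These maps tend to the identity in $C^2$, uniformly for $|v|\le1$. So (a) and (b) hold for $r\circ F$ by the chain rule, applied to the support functions in the case of the Hessian bound. They survive averaging, since an upper Hessian bound is a linear distributional inequality along each geodesic.

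Fix a compact interval $I\subset(0,\frac\pi2)$ and a compact slab $C=\{\alpha\le r\le\beta\}\subset W$ with $I\subset(\alpha,\beta)$. For $t\in I$ put
$$\Sigma_t=\{p\in C:r_\varepsilon(p)=t\}.$$

**Lemma 2.** *For small $\varepsilon$ and all $t\in I$, the set $\Sigma_t$ is a closed smooth surface representing the fibre class of $f$, and $W$ deformation retracts onto it.*

*Proof.* By (a) and (b), $\Sigma_t$ lies in the interior of $C$, and each maximal flow line of $X$ crosses it exactly once, transversally. This gives smoothness and the retraction.

The surface $\Sigma_t$ is the boundary of $\Omega=\{r<\alpha\}\cup\{p\in C:r_\varepsilon(p)<t\}$. Both $\Omega$ and $\{f<0\}$ contain a neighbourhood of $A_0$ and miss a neighbourhood of $B_0$. By (1), their symmetric difference is relatively compact in $M$. Since $f$ is proper, the same is true of $\Omega$ and $\{f<c\}$ for any regular value $c\in(-\frac\pi4,\frac\pi4)$. Hence $\Sigma_t$ is homologous to $f^{-1}(c)$. ∎

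In particular $W$ has finitely many components. Each component $V$ meets $\Sigma_t$ in a connected closed orientable surface of Euler characteristic $\chi(V)$.

### Step 3. Volume comparison

**Lemma 3.** *If $V$ is a component of $W$ with $\chi(V)\le0$, then $r+s\equiv\frac\pi2$ on $V$.*

*Proof.* Let $\eta\ge0$ be smooth with compact support in $(0,\frac\pi2)$, and choose $I$ containing this support. We regard $\eta(r_\varepsilon)$ as zero outside $C$.

Put $w=|\nabla r_\varepsilon|$ and $\nu=\nabla r_\varepsilon/w$. Let $\kappa_1,\kappa_2$ be the principal curvatures of the level surfaces, that is, the eigenvalues of $w^{-1}\operatorname{Hess}r_\varepsilon$ on $\nu^\perp$. The Gauss curvature of these surfaces is
$$K=\sec(\nu^\perp)+\kappa_1\kappa_2\ge1+\kappa_1\kappa_2 .$$
The coarea formula and Gauss–Bonnet give
$$\int_V\eta(r_\varepsilon)\,K\,w=2\pi\chi(V)\int\eta\,dt\le0.\tag{4}$$

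By (b), $w\kappa_i\le k:=\cot r_\varepsilon+\delta_\varepsilon$ for constants $\delta_\varepsilon\ge0$ tending to $0$. Expanding $(k-w\kappa_1)(k-w\kappa_2)\ge0$ gives
$$\operatorname{div}\nu=\kappa_1+\kappa_2\le\frac kw+\frac wk\,\kappa_1\kappa_2\le\frac kw-\frac wk+\frac{Kw}k .$$
Multiply by $\eta(r_\varepsilon)$ and integrate over $V$. The last term contributes at most $0$, by (4) with $\eta(t)/(\cot t+\delta_\varepsilon)$ in place of $\eta(t)$. Integrating by parts on the left, we get
$$-\int_V\eta'(r_\varepsilon)\,w\le\int_V\eta(r_\varepsilon)\Big(\frac kw-\frac wk\Big).$$
On $C$, the function $w$ is uniformly bounded above and away from zero by (b), and it tends to 1 in $L^2$ by (a). Since $\cot t-\tan t=2\cot2t$, the limit $\varepsilon\to0$ is
$$\int_V\big(\eta'(r)+2\cot(2r)\,\eta(r)\big)\ge0 .$$

Write $\eta=\zeta/\sin2t$. The inequality becomes $\int_V\zeta'(r)/\sin2r\ge0$ for all test functions $\zeta\ge0$. So the locally finite measure $r_*(\mathrm{vol}_V)/\sin2t$ has nonpositive distributional derivative. That is,
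$$r_*(\mathrm{vol}_V)=\theta(t)\sin2t\,dt\qquad\text{with $\theta$ nonincreasing on }(0,\tfrac\pi2).$$

In particular $V\cap\{r\ge\frac\pi4\}$ has finite volume, and so does $V\cap\{s\ge\frac\pi4\}$. These sets cover $V$ by (2), so $V$ has finite volume. Since $\sin2t$ is symmetric about $\frac\pi4$,
$$\int_V\big(r-\tfrac\pi4\big)=\int_0^{\pi/2}\big(t-\tfrac\pi4\big)\big(\theta(t)-\theta(\tfrac\pi4)\big)\sin2t\,dt\le0 .$$
Adding the same inequality for $s$ gives $\int_V(r+s-\frac\pi2)\le0$. The integrand is continuous and nonnegative by (2), so it vanishes. ∎

### Step 4. The metric

**Lemma 4.** *If $V$ is a component of $W$ with $\chi(V)\le0$, then $(V,g)$ is isometric to some $N_\Gamma$, with $t=r$.*

*Proof.* Apply (3) to $r$ and to $s=\frac\pi2-r$:
$$-(\tan r)\,g\le\operatorname{Hess}r\le(\cot r)\,g .$$
So $r$ is locally semiconcave and semiconvex on $V$, hence locally $C^{1,1}$, and $|\nabla r|\equiv1$. By (a), inequality (4) passes to the limit:
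$$\int_V\eta(r)\big(\sec(\nu^\perp)+\kappa_1\kappa_2\big)\le0 .$$
Here $\nu=\nabla r$, and the $\kappa_i\in[-\tan r,\cot r]$ are defined almost everywhere. These bounds give $\kappa_1\kappa_2\ge-1$, so the integrand is nonnegative. Therefore, with $\kappa_1\ge\kappa_2$,
$$\kappa_1=\cot r,\qquad\kappa_2=-\tan r,\qquad\sec(\nu^\perp)=1\tag{5}$$
almost everywhere. Thus $\Delta r=2\cot2r$, or equivalently $\Delta\cos2r=-8\cos2r$. Weak eigenfunctions of the Laplacian are smooth, so $r$ is smooth and (5) holds everywhere.

The traced Riccati equation gives
$$\operatorname{Ric}(\nu,\nu)=-\partial_r(\kappa_1+\kappa_2)-\kappa_1^2-\kappa_2^2=2 .$$
With (5), this shows that the scalar curvature is 6. As $\sec\ge1$, it follows that $\sec\equiv1$ on $V$.

The surface $T=V\cap\{r=\frac\pi4\}$ is closed, connected, orientable and flat, so it is a flat torus. Its principal curvatures are $\pm1$. For a local orthonormal principal frame, the Codazzi equation reads $\nabla^T_{e_1}e_2=-\nabla^T_{e_2}e_1$. The two sides are orthogonal, so both vanish, and the frame is parallel.

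We may therefore write $T=\mathbb R^2/\Gamma$ with metric $\frac12(dx^2+dy^2)$, where $\partial_x$ and $\partial_y$ have principal curvatures $1$ and $-1$. Since $r$ is proper, its gradient flow identifies $V$ with $(0,\frac\pi2)\times T$. Put $\tau=r-\frac\pi4$. The Jacobi equation in curvature 1 gives
$$g=dr^2+\tfrac12(\cos\tau+\sin\tau)^2dx^2+\tfrac12(\cos\tau-\sin\tau)^2dy^2=dr^2+\sin^2r\,dx^2+\cos^2r\,dy^2 .$$
∎

### Step 5. The model fills $M$

**Lemma 5.** *Let $V$ be as in Lemma 4. If $V\ne M$, then the torus $T=V\cap\{r=\frac\pi4\}$ is homologous in $M$ to an embedded sphere.*

*Proof.* Since $M$ is connected, $V$ has a boundary point $p'\in M$, and it lies in $A\cup B$. By symmetry assume $p'\in A$. Take $q\in V$ near $p'$. A shortest path from $q$ to $A$ is a coordinate line $t\mapsto(t,x_0,y_0)$. Its endpoint $p\in A$ satisfies $d(p,p')\le2d(q,p')$, so $p\in M$ if $q$ is close enough to $p'$.

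For every $x$, the distance from $(t,x,y_0)$ to $(t,x_0,y_0)$ is at most $|x-x_0|\sin t$. So all the lines $t\mapsto(t,x,y_0)$ converge to $p$ as $t\to0$. Since $d(p,\cdot)\ge r$, it follows that $d(p,(t,x,y_0))=t$.

Let $c\subset\mathbb R^2/\Gamma$ be the closure of the image of the line $y=y_0$. It is either a nonseparating circle or the whole torus. For small $\delta$, the set $\{\delta\}\times c$ lies in the smooth 2-sphere $S=\{d(p,\cdot)=\delta\}$. A torus does not embed in a 2-sphere, so $c$ is a circle.

Hence $\{\delta\}\times c$ bounds a disc in $S\subset\{r\le\delta\}$. Adding the annulus $[\delta,\frac\pi4]\times c$ gives an embedded disc in $M$. It meets $T$ exactly in its boundary, a nonseparating circle of $T$. Surgery along this disc turns $T$ into an embedded sphere in the same homology class. ∎

*Proof of the Proposition.* By Lemma 2, the fibre class is the sum of the classes $[\Sigma_t\cap V]$ over the components $V$ of $W$. If $\chi(V)>0$, then $\Sigma_t\cap V$ is a sphere. If $\chi(V)\le0$, then $[\Sigma_t\cap V]=\pm[T]$, since both surfaces are deformation retracts of $V$. By Lemma 5, this is also the class of an embedded sphere unless $V=M$.

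The fibre class is non-spherical, so $M=V$ for a component with $\chi(V)\le0$. By Lemma 4, $M$ is isometric to some $N_\Gamma$.

Finally, $f$ is proper and surjective, so it tends to $-\frac\pi4$ at one of the two ends of $N_\Gamma$ and to $\frac\pi4$ at the other. Each $t$-line has length $\frac\pi2$, and $f$ is 1-Lipschitz. Hence $f=\pm(t-\frac\pi4)$. This proves the Proposition and the Theorem. ∎

## References

1. J. Ge, *Gehring link problem, focal radius and over-torical width*, Amer. J. Math. 146 (2024), 1295–1304.
2. R. E. Greene and H. Wu, *$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions*, Ann. Sci. École Norm. Sup. 12 (1979), 47–84.
3. D. Gromoll and K. Grove, *A generalization of Berger's rigidity theorem for positively curved manifolds*, Ann. Sci. École Norm. Sup. 20 (1987), 227–239.
4. M. Gromov, *Metric inequalities with scalar curvature*, Geom. Funct. Anal. 28 (2018), 645–726.
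5. K. Grove and K. Shiohama, *A generalized sphere theorem*, Ann. of Math. 106 (1977), 201–211.
6. S. Hirsch, D. Kazaras, M. Khuri and Y. Zhang, *Rigid comparison geometry for Riemannian bands and open incomplete manifolds*, Math. Ann. (2025); arXiv:2209.12857.
7. A. Petrunin, *An upper bound for the curvature integral*, St. Petersburg Math. J. 20 (2009), 255–265.
8. K. Shiohama, *A sphere theorem for manifolds of positive Ricci curvature*, Trans. Amer. Math. Soc. 275 (1983), 811–819.
9. J. Zhu, *Width estimate and doubly warped product*, Trans. Amer. Math. Soc. 374 (2021), 1497–1511; arXiv:2003.01315.
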